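\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem (Informal)}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{A Direct Proof That Low Regret Incentivizes Exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bandit algorithm that can only recommend actions needs its users to be willing to take them. Ramalingam, Bastani and Roth proved that, for users who are unsure of their place in the arrival sequence, low weighted swap regret or external regret makes compliance an approximate Bayes Nash equilibrium, although the algorithm knows nothing of their priors.

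We give one short proof of both of their main theorems, with all of the stated error bounds. It takes the expectation of a pointwise inequality that is checked in two cases. It uses no concentration inequality and never estimates the probability of a recommendation. It also gives a stronger conclusion: the equilibrium is \emph{exact} once regret and drift fall below an explicit threshold.
\end{abstract}

\section{Introduction}
A recommendation platform learns by having some of its users try actions that may be poor. Each user is interested in her own reward and is free to decline. The literature on incentivized exploration \citep{KMP,MSS} asks how a platform can keep learning while making it rational for every user to comply. The usual answer is an algorithm designed around a prior that all parties share.

\citet{RBR} gave a different answer. Suppose that an agent does not know how many others were served before her. Her payoff is then an average over rounds, and averages over rounds are what regret bounds control. They show that an algorithm with small regret, weighted by her belief about her arrival time, leaves her little reason to disobey. She need only believe that mean rewards drift slowly, and that each action has probability at least $\alpha$ of being best by a margin $\Delta$.

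Their proof writes the gain from disobeying a recommendation $a$ as a ratio whose denominator is the probability that $a$ is recommended. The two parts of the ratio are estimated through six lemmas. One of these passes from realized rewards to mean rewards using Azuma's inequality, a union bound and a tail integral. Two others bound the denominator from below, one for each of two measures of temporal uncertainty.

Two observations make most of this unnecessary. First, once we condition on the mean rewards, every benchmark that the argument needs is deterministic. Regret against a deterministic benchmark passes from realized to mean rewards with no error, so there is nothing to concentrate. Second, when $a$ is best by a margin, the recommendation $a$ \emph{earns} the agent that margin, while any other recommendation \emph{costs} the algorithm that margin in regret. A single inequality expresses both facts, and its expectation shows directly that compliance is profitable on this event. Off the event, the agent loses at most the regret. Adding the two contributions proves the theorem.

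The earlier argument does not count the agent's profit, and so its error term vanishes only with the regret. Counting it shows that, in a stationary environment, any weighted regret below $\alpha\Delta$ gives exact incentive compatibility. A similar threshold holds with drift.

\section{Related Work}
The model, the assumptions and the bounds in Corollary~\ref{cor:rbr} are due to \citet{RBR}, and theirs is the only earlier proof of these bounds that we know. The elementary facts in our Lemma~\ref{lem:basic} also appear, in slightly different form, in their Lemmas 4.1, 4.3 and 4.4; we prove them from scratch. Our contribution is the argument for Theorem~\ref{thm:main}, which replaces their Lemmas 4.2, 4.5 and 4.6 and the proofs of their two theorems, together with the resulting exact guarantee.

Offsetting an agent's losses from exploration against her gains from good recommendations is a basic idea in this area. \citet{KMP} and \citet{MSS} build their algorithms on it, and \citet{SS} use a comparison of this kind to show that Thompson sampling is incentive compatible after a warm start. We apply the idea to an arbitrary algorithm, of which only a regret bound is known. \citet{CCS} relax the common prior in another direction, allowing agents to have private information and to choose any undominated action.

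For swap regret, see \citet{FV} and \citet{BM}. Bounding regret against a changing benchmark by external regret plus drift is standard in non-stationary bandits \citep{BGZ,LWAL}.

\section{Background and Notation}
We use the model of \citet{RBR}. There is a set $A$ of $K\ge2$ actions, and each of $T$ agents is served once. Round $t\in[T]$ proceeds as follows:
\begin{enumerate}
\item The algorithm recommends an action $I_t\in A$, using its past observations and its own randomness.
\item The agent being served sees $I_t$, but not $t$, and takes an action of her choice.
\item She receives that action's coordinate of a reward vector $u_t\in[0,1]^K$. The algorithm sees her action and her reward.
\end{enumerate}

\begin{definition}[Beliefs]
An agent's \emph{reward belief} $\mathcal P$ is a distribution over sequences $\mu=(\mu_1,\dots,\mu_T)$ of vectors in $[0,1]^K$. She believes that, given $\mu$, the vectors $u_t$ are independent with means $\mu_t$. She also has a belief about the order of arrival, independent of the rewards and of the algorithm's randomness. The resulting law $\D$ of her own arrival time $\tau$ is her \emph{temporal belief}.
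\end{definition}

Beliefs may differ between agents and need not be correct. Equilibrium is checked one agent at a time, so we fix an agent and omit her index. Suppose that all other agents comply. Her own choice comes after her recommendation, and the order of compliant agents has no effect on the algorithm. Her situation is therefore described by the following experiment: draw $\mu\sim\mathcal P$, run the algorithm with every recommendation followed, and draw $\tau\sim\D$ independently. We write
\[
I:=I_\tau,\qquad v:=\mu_\tau,\qquad \E_\mu[\,\cdot\,]:=\E[\,\cdot\mid\mu],\qquad m:=\E_\mu[v].
\]
Thus $I$ is her recommendation, $v$ is the vector of mean rewards that she faces, and $m=\sum_t\D(t)\mu_t$ is its average over time.

\begin{definition}[Incentive-Compatible Equilibrium]
Compliance is an \emph{$\epsilon$-best response} for the agent if
\[
\E[v_b-v_a\mid I=a]\le\epsilon\qquad\text{for all $a\neq b$ with $\Pr(I=a)>0$.}
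\]
If this holds for each agent $i$ with $\epsilon=\epsilon_i$, the algorithm implements an \emph{incentive-compatible Bayes Nash equilibrium} (IC-BNE) with errors $\epsilon_i$. The equilibrium is \emph{exact} if all errors are zero.
\end{definition}

\begin{definition}[Weighted Regret]\label{def:regret}
For a map $\phi:A\to A$, let
\[
\Reg(\phi):=\sum_{t=1}^T\D(t)\bigl(u_{t,\phi(I_t)}-u_{t,I_t}\bigr).
\]
An algorithm has \emph{$\D$-weighted swap regret $S$} if $\E[\Reg(\phi)]\le S$ for every fixed $\phi$, whenever its recommendations are followed and $u_1,\dots,u_T$ are independent. It has \emph{$\D$-weighted external regret $R$} if the same holds with bound $R$ for every constant $\phi$.
\end{definition}

The guarantees assumed by \citet{RBR} bound $\E[\max_\phi\Reg(\phi)]$, and so imply these. An algorithm with swap regret $S$ has external regret $S$. Taking all rewards equal shows that $R,S\ge0$.

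\section{Regret Gives Approximate and Exact Incentive-Compatibility}
\subsection{Preliminaries}
We make the same two assumptions as \citet{RBR}, with parameters $\alpha,\Delta>0$ and $\rho\ge0$.

\begin{assumption}\label{ass:gap}
For every action $a$, the event $E_a:=\{\mu: m_a-m_c\ge\Delta\text{ for all }c\ne a\}$ has probability at least $\alpha$ under $\mathcal P$.
\end{assumption}

\begin{assumption}\label{ass:drift}
Every $\mu$ in the support of $\mathcal P$ satisfies $\|\mu_{t+1}-\mu_t\|_\infty\le\rho$ for all $t<T$.
\end{assumption}

The effect of drift depends on how spread out the temporal belief is.

\begin{definition}[Dispersion]
Let $\Psi(t):=\E_{s\sim\D}|t-s|$. The \emph{mean dispersion} is $\Phi:=\E[\Psi(\tau)]$. The \emph{max dispersion} $\Psi_{\max}$ is the maximum of $\Psi$ over the smallest interval containing the support of $\D$.
\end{definition}

\subsection{Main Theorem}
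\begin{theorem*}[Regret $\implies$ IC-BNE]
Under Assumptions \ref{ass:gap} and \ref{ass:drift}, if regret and drift are small compared with $\Delta$, then compliance is an equilibrium with error $O(S/\alpha)$ under swap regret $S$, and with error $O((R+\rho\Phi)/\alpha)$ under external regret $R$. If $R+2\rho\Phi<\alpha\Delta$ for every agent, the equilibrium is exact.
\end{theorem*}

The idea is easiest to see when $\rho=0$, so that $v=m$. For $b\neq a$, every outcome then satisfies
\[
(v_b-v_a)\,\ind[I=a]\;\le\;\bigl(\max_c v_c-v_I\bigr)-\Delta\,\ind[\mu\in E_a],
\]
and the right side has expectation at most $R-\alpha\Delta$. The full proof adds two things: a margin that is reduced by drift, and a bonus $\epsilon$ for complying.

\subsection{Auxiliary Lemma}
From now on, $R$ is the algorithm's $\D$-weighted external regret, and we let
\begin{equation}\label{eq:r}
r:=S\quad\text{if the algorithm has $\D$-weighted swap regret $S$,}\qquad\text{or}\qquad r:=R+\rho\Phi .
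\end{equation}
The second choice is always available.

\begin{lemma}\label{lem:basic}
Under Assumption~\ref{ass:drift}, for every $\mu$ in the support of $\mathcal P$, every action $c$ and every $\phi:A\to A$,
\[
\text{\rm(i)}\ \ |v_c-m_c|\le\rho\Psi(\tau),\qquad
\text{\rm(ii)}\ \ \E_\mu[v_c-v_I]\le R,\qquad
\text{\rm(iii)}\ \ \E_\mu[v_{\phi(I)}-v_I]\le r.
\]
\end{lemma}

\begin{proof}
For (i), average the bound $|\mu_{\tau,c}-\mu_{s,c}|\le\rho|\tau-s|$ over $s\sim\D$. Next, given $\mu$, the time $\tau$ is independent of the run, and $u_t$ has mean $\mu_t$ and is independent of $I_t$. Hence
\[
\E_\mu[v_{\phi(I)}-v_I]=\sum_t\D(t)\,\E_\mu[\mu_{t,\phi(I_t)}-\mu_{t,I_t}]=\E_\mu[\Reg(\phi)].
\]
This gives (ii), and (iii) with $r=S$. For $r=R+\rho\Phi$, let $c$ maximize $m_c$. By (i), $v_{\phi(I)}\le m_c+\rho\Psi(\tau)$, so $\E_\mu[v_{\phi(I)}]\le\E_\mu[v_c]+\rho\Phi$. Now apply (ii).
\end{proof}

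\subsection{Proof of Main Theorem}
We now state the result formally. The two measures of dispersion correspond to two choices of a pair of numbers:
\begin{equation}\label{eq:pairs}
(\gamma,\theta)=(\Delta,\ \Delta-2\rho\Phi)\qquad\text{or}\qquad\gamma=\theta=\Delta-2\rho\Psi_{\max}.
\end{equation}

\begin{theorem}[Regret $\implies$ IC-BNE]\label{thm:main}
Let an agent's beliefs satisfy Assumptions \ref{ass:gap} and \ref{ass:drift}. Take $r$ as in \eqref{eq:r} and either pair in \eqref{eq:pairs}. If $\theta>R$, then compliance is an $\epsilon$-best response for her, where
\[
\epsilon:=\gamma\cdot\max\left\{0,\ \frac{(1-\alpha)\,r}{\alpha(\theta-R)}-1\right\}.
\]
\end{theorem}

\begin{proof}
Note that $\gamma\ge\theta>0$. Fix $a\ne b$ and put
\[
Z:=(v_a-v_b+\epsilon)\,\ind[I=a].
\]
We must show that $\E[Z]\ge0$. For any $\mu$, Lemma~\ref{lem:basic}(iii), applied to the map that sends $a$ to $b$ and fixes all other actions, gives $\E_\mu[Z]\ge-r$.

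Now let $\mu\in E_a$. Set $w:=\Delta-2\rho\Psi(\tau)$ for the first pair in \eqref{eq:pairs}, and $w:=\Delta-2\rho\Psi_{\max}$ for the second. In either case $w\le\gamma$ and $\E_\mu[w]=\theta$, and Lemma~\ref{lem:basic}(i) gives $v_a-v_c\ge w$ for all $c\ne a$. It follows that
\begin{equation}\label{eq:key}
Z\;\ge\;\Bigl(1+\frac\epsilon\gamma\Bigr)\bigl(w-(v_a-v_I)\bigr).
\end{equation}
Indeed, if $I=a$, the right side is $w+\epsilon w/\gamma\le v_a-v_b+\epsilon$. If $I\ne a$, the right side is at most $0$. Taking expectations and using Lemma~\ref{lem:basic}(ii), we get $\E_\mu[Z]\ge(1+\epsilon/\gamma)(\theta-R)>0$.

Since $\Pr(E_a)\ge\alpha$ and $r\ge 0$,
\[
\E[Z]\;\ge\;\alpha\Bigl(1+\frac\epsilon\gamma\Bigr)(\theta-R)-(1-\alpha)\,r\;\ge\;0,
\]
where the last step is the definition of $\epsilon$.
\end{proof}

Both main theorems of \citet{RBR} follow by discarding terms.

\begin{corollary}[Theorems 4.1 and 4.2 of \citealp{RBR}]\label{cor:rbr}
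Let every agent's beliefs satisfy Assumptions \ref{ass:gap} and \ref{ass:drift}. For agent $i$, with temporal belief $\D=\D^i$, put $\kappa:=2\sqrt{2\ln(2K)\sum_t\D(t)^2}$, and define $N$ in one of two ways:
\begin{itemize}
\item if the algorithm has $\D$-weighted swap regret $S$, let $R:=S$ and $N:=S$;
\item if the algorithm has $\D$-weighted external regret $R$, let $N:=R+2\rho\Phi+\kappa$.
\end{itemize}
Then the algorithm implements an IC-BNE with errors $\epsilon_i=\min\{\eta_\Psi,\eta_\Phi,1\}$, where
\[
\eta_\Psi=\frac{N\,(\Delta-2\rho\Psi_{\max})}{\alpha\,(\Delta-2\rho\Psi_{\max}-R-\kappa)},\qquad
\eta_\Phi=\frac{N\,\Delta}{\alpha\,(\Delta-2\rho\Phi-R-\kappa)},
\]
and a fraction is read as $+\infty$ unless its denominator is positive.\footnote{The formal statements in \citet{RBR} ask that the fraction be positive. We read this as a condition on the denominator, in line with their informal statements and their Lemma 4.5. A quotient of two negative numbers cannot be intended: by overstating $\rho$ so that $\Delta-2\rho\Psi_{\max}$ is just below zero, one could make $\eta_\Psi$ arbitrarily small for any algorithm.}
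\end{corollary}

\begin{proof}
Each fraction equals $\gamma N/(\alpha(\theta-R-\kappa))$ for one of the pairs in \eqref{eq:pairs}, and in both cases we can take $r\le N$. If the denominator is positive, then $\theta>R$, and the error in Theorem~\ref{thm:main} is at most $\gamma r/(\alpha(\theta-R))$, which is at most the fraction. The bound $1$ holds because $v\in[0,1]^K$.
\end{proof}

Keeping those terms gives the exact guarantee.

\begin{corollary}[Regret $\implies$ Exact IC-BNE]\label{cor:exact}
If every agent satisfies Assumptions \ref{ass:gap} and \ref{ass:drift} and has $R+2\rho\Phi<\alpha\Delta$, then the algorithm implements an exact IC-BNE.
\end{corollary}

\begin{proof}
Take $r=R+\rho\Phi$ and $\theta=\Delta-2\rho\Phi$. Then $\alpha(\theta-R)-(1-\alpha)r=\alpha\Delta-R-(1+\alpha)\rho\Phi>0$. So $\theta>R$, and $\epsilon=0$ in Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}[The Threshold]
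The proof uses the regret bound only in environments that the agent considers possible. Under that hypothesis, the threshold $\alpha\Delta$ cannot be raised. Take $K=2$, $\alpha\le1/2$ and $R\le\Delta\le1$. Let the reward vector be $(\Delta,0)$ in every round with probability $\alpha$, and $(0,\Delta)$ in every round otherwise, and let $\D(1)=0$. Consider the algorithm that identifies the environment in round $1$ and afterwards recommends the worse action with probability $R/\Delta$. Its weighted regret is $R$ in both environments, and
\[
\E\bigl[(v_2-v_1)\ind[I=1]\bigr]=(1-\alpha)R-\alpha(\Delta-R)=R-\alpha\Delta .
\]
\end{remark}

\section{Concrete Bounds for Uniform Temporal Beliefs}
\citet{RBR} apply their theorem to agents whose arrival time is uniform on a window of consecutive rounds, using the following guarantee. We state it for the class of $K$ constant policies. It is not used in the preceding section.

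\begin{theorem}[\citealp{LWAL}, Theorem 2]\label{thm:exp4s}
There is an absolute constant $C$ with the following property. Let $u_1,\dots,u_T$ be independent. For every interval $J\subseteq[T]$ with $|J|\le H$ and every action $a$, the algorithm Exp4.S with parameter $H$ satisfies
$\E\bigl[\sum_{t\in J}(u_{t,a}-u_{t,I_t})\bigr]\le C\sqrt{HK\ln(HK)}$.
\end{theorem}

\begin{corollary}\label{cor:windows}
Let each agent $i$ satisfy Assumptions \ref{ass:gap} and \ref{ass:drift}, with a temporal belief that is uniform on an interval of length $L_i\le H$. If
\[
\frac{C\sqrt{HK\ln(HK)}}{L_i}+\frac{2\rho L_i}{3}<\alpha\Delta\qquad\text{for all }i,
\]
then Exp4.S with parameter $H$ implements an exact IC-BNE.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:exp4s}, we may take $R$ to be the first term. Also $\Phi=(L_i^2-1)/(3L_i)\le L_i/3$. Apply Corollary~\ref{cor:exact}.
\end{proof}

Fix $K$, $\alpha$ and $\Delta$, and consider windows of length $L$ with drift $\rho=o(1/L)$. The condition eventually holds if $H=T$ and $L=\omega(\sqrt{T\ln T})$, and also if $H=L\to\infty$. These are the two regimes in which Theorems 5.2 and 5.3 of \citet{RBR} give error $o(1)$. In both, the error is zero from some point on.

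\section{Conclusion}
The passage from weighted regret to incentive compatibility rests on inequality \eqref{eq:key}: when an action is best by a margin, that margin is either collected by the agent or paid by the algorithm as regret. This one inequality handles swap and external regret and both measures of dispersion. It removes the concentration term from the bounds, and it makes the equilibrium exact when regret and drift are small. We have not tried to optimize the dependence on drift, and finding the best threshold for $\rho>0$ is a natural next question.

\end{document}
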